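\documentclass[11pt]{extarticle}

\usepackage[left=1in,right=1in,top=1in,bottom=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,indentfirst,microtype}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\XX}{\mathcal X}
\newcommand{\E}{\mathbb E}

\title{A short proof of the Hilton--Milner theorem\\ for matchings in permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $s$-matching of permutations consists of $s$ permutations of $[n]$, no two of which agree at any point. For $s\le n/(2^{17}\log n)$, Inozemtsev, Kolupaev and Kupavskii proved a Hilton--Milner type theorem for families with no $s$-matching, and determined the largest such families of permutations and of derangements. We give a short elementary proof of all three results, in the same range and with the equality cases. It replaces spread approximations by a second moment computation for independent random choices.
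\end{abstract}

\section{Introduction}

Put $[n]:=\{1,\dots,n\}$. An \emph{$s$-matching} in a family of sets $\FF$ is a collection of $s$ pairwise disjoint members. The \emph{matching number} $\nu(\FF)$ is the largest size of a matching in $\FF$, and the \emph{covering number} $\tau(\FF)$ is the least size of a set that meets all members of $\FF$. For $k$-element subsets of $[n]$, the Erd\H os--Ko--Rado theorem~\cite{EKR} gives the largest size of a family with $\nu=1$, and the Hilton--Milner theorem~\cite{HM} does so under the extra condition $\tau\ge2$. The first problem with $\nu<s$ is the subject of the Erd\H os Matching Conjecture~\cite{Er}. A Hilton--Milner type result in that setting can be found in~\cite{FK}.

We consider the same questions in the family $\Sigma_n$ of permutations of $[n]$. We call the elements of $[n]^2$ \emph{cells}, and its rows and columns \emph{lines}. A permutation $\sigma$ is regarded as the set of cells $(x,\sigma(x))$, $x\in[n]$. For a cell $v$, let $\FF[v]$ consist of the members of $\FF$ that contain $v$. The family $\Sigma_n[v]$ is a \emph{star}. We write $\Sigma_{n,\sigma}$ for the family of permutations that intersect $\sigma$, and $\DD_n$ for the family of derangements. If $v\notin\sigma$, then exactly $d_{n,1}:=|\DD_n|/(n-1)$ members of $\Sigma_n[v]$ are disjoint from $\sigma$.

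The basic bound comes from an argument of Deza and Frankl~\cite{DF}.

\begin{proposition}\label{df}
Every $\FF\subset\Sigma_n$ with $\nu(\FF)<s$ has at most $(s-1)(n-1)!$ members.
\end{proposition}

\begin{proof}
Each of the $(n-1)!$ cosets of the group generated by an $n$-cycle is a matching.
\end{proof}

For $s=2$, Cameron and Ku~\cite{CK} and Larose and Malvenuto~\cite{LM} showed that only stars attain this bound. Ellis~\cite{El} proved the corresponding Hilton--Milner theorem for large $n$ by representation theory. Wen and Lv~\cite{WL} recently obtained it for $n\ge400$, using the spread approximation method of Kupavskii and Zakharov~\cite{KZ}. For general $s$, Inozemtsev, Kolupaev and Kupavskii~\cite{IKK} used that method to prove the three theorems below. In these theorems, and in the rest of the paper, we assume that
\begin{equation}\label{range}
2\le s\le\frac{n}{2^{17}\log n}.
\end{equation}
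Logarithms are natural, so the range with $\log_2 n$ is covered as well. (For $s=1$ the only family with $\nu<s$ is empty.)

\begin{theorem}[\cite{IKK}]\label{emc}
If $\FF\subset\Sigma_n$ satisfies $\nu(\FF)<s$ and $|\FF|=(s-1)(n-1)!$, then $\FF=\bigcup_{i=1}^{s-1}\Sigma_n[v_i]$ for distinct cells $v_1,\dots,v_{s-1}$ of one line.
\end{theorem}

\begin{theorem}[\cite{IKK}]\label{der}
If $\FF\subset\DD_n$ satisfies $\nu(\FF)<s$, then $|\FF|\le(s-1)d_{n,1}$. Equality forces $\FF=\bigcup_{i=1}^{s-1}\DD_n[v_i]$ for distinct off-diagonal cells $v_1,\dots,v_{s-1}$ of one line.
\end{theorem}

The main result is the following stability theorem, which contains Theorem~\ref{emc}.

\begin{theorem}[\cite{IKK}]\label{hm}
If $\FF\subset\Sigma_n$ satisfies $\nu(\FF)<s\le\tau(\FF)$, then
\[
|\FF|\le(s-1)(n-1)!-d_{n,1}+1.
\]
If equality holds, then, after permuting the rows and the columns and possibly inverting all permutations,
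\[
\FF=\{\sigma\}\cup\Sigma_{n,\sigma}[(1,1)]\cup\bigcup_{i=2}^{s-1}\Sigma_n[(1,i)]
\]
for some $\sigma\in\Sigma_n$ with $\sigma(1)\notin[s-1]$.
\end{theorem}

Cao and Zhang~\cite{CZ} have since extended Theorem~\ref{emc} to all $s\le n$. They show that the indicator of an extremal family is a linear combination of indicators of stars, and then apply a classification due to Ellis, Friedgut and Pilpel~\cite{EFP}. Their argument needs exact equality in Proposition~\ref{df} and does not give Theorem~\ref{der} or~\ref{hm}. For these two theorems the only earlier proof that we know is the one in~\cite{IKK}. Its external inputs are the spread lemma~\cite{ALWZ}, a rainbow matching lemma, a bound for non-trivial spread approximations, and the Egorychev--Falikman theorem on permanents.

Our proof of the three theorems uses none of these, and the only combinatorial theorem it quotes is Hall's. Call a cell \emph{heavy} if $\FF$ contains at least a $2^{-8}$ fraction of its star, and let $\FF'$ consist of the members of $\FF$ with no heavy cell. Color the cells at random. With high probability, one color per heavy cell is enough to find disjoint members of $\FF$ through all heavy cells. On average, at least $3|\FF'|/(n-1)!$ of the other color classes contain a member of $\FF'$. Thus, in proportion to its size, $\FF'$ contributes three times as much to the matching number as a star does. A large family must therefore lie almost entirely in $s-1$ stars, and direct counting finishes the proof.

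Several ingredients have earlier sources. Random colorings are used to find disjoint sets in~\cite{ALWZ,KZ,IKK}. Problems on $\Sigma_n$ were transferred to product spaces by Filmus, Kindler, Lifshitz and Minzer~\cite{FKLM} and by Keller, Lifshitz, Minzer and Sheinfeld~\cite{KLMS}, in both cases in connection with global hypercontractivity~\cite{KLLM}. Our Lemma~\ref{light} is in the same spirit. The simplification comes from taking as the product space Walkup's random $3$-out bipartite graph~\cite{Wa}. It produces a uniform permutation from only $O(n)$ independent choices, and as a result the classical fourth moment bound on the linear part of a function (see~\cite{OD}) is all that we need. The final counting follows the outline of~\cite{IKK}, in a shorter form.

In Section~\ref{sec:tools} we carry out the coloring argument. Theorems~\ref{emc} and~\ref{der} are deduced in Section~\ref{sec:emc}, and Theorem~\ref{hm} in Section~\ref{sec:hm}.

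\section{Approximation by stars}\label{sec:tools}

It follows from \eqref{range} that $n>10^6$ and $s<10^{-6}n$. Put
\[
\delta:=2^{-8},\qquad R:=\lceil2^{10}\log n\rceil,\qquad M:=\Big\lfloor\frac{n-1}{8R}\Big\rfloor.
\]
Here $M$ will be the number of colors. By \eqref{range},
\begin{equation}\label{param}
R>10^4,\qquad Rs<0.008\,n,\qquad M-(s-1)\ge\frac n{8R}-s>0.117\,\frac nR.
\end{equation}

We use two random subsets of $[N]^2$, where $N\in\{n-1,n\}$. The set $W$ contains each cell independently with probability $1/M$. To form $\Gamma_k$, each of the $2N$ lines \emph{picks} $k$ of its cells, uniformly and with repetitions allowed. All $2Nk$ picks are independent, and $\Gamma_k$ is the set of picked cells. We say that a set of cells \emph{captures} a family if it contains one of its members.

\begin{lemma}\label{poisson}
For every $\GG\subset\Sigma_N$ we have
$\Pr[W\text{ captures }\GG]\ge(1-n^{-4})\Pr[\Gamma_{3R}\text{ captures }\GG]$.
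\end{lemma}

\begin{proof}
Let each line independently make a Poisson number $Z$ of picks, with mean $4R$. Then the cells are picked independently, each with probability $1-e^{-8R/N}\le1/M$, so we may assume that all picked cells lie in $W$. By Markov's inequality,
\[
\Pr[Z<3R]\le(4/3)^{3R}\,\E(3/4)^Z=(4/3)^{3R}e^{-R}<0.9^R<n^{-100}.
\]
Hence, with probability at least $1-n^{-4}$, every line makes at least $3R$ picks. Given this event, the first $3R$ picks of the lines form a copy of $\Gamma_{3R}$.
\end{proof}

The next lemma is a version of Walkup's theorem~\cite{Wa}.

\begin{lemma}\label{walkup}
The probability $\theta$ that $\Gamma_3$ contains a permutation is at least $1-2/N$.
\end{lemma}

\begin{proof}
If $\Gamma_3$ contains no permutation, then by Hall's theorem it misses a set $A\times B$ with $|A|=a$, $|B|=b$ and $a+b=N+1$. A given such set is missed with probability $q_a^3$, where
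\[
q_a:=\Big(1-\frac bN\Big)^a\Big(1-\frac aN\Big)^b\le\Big(\frac aN\Big)^a\Big(1-\frac aN\Big)^{N-a}\le\binom Na^{-1}.
\]
Symmetrically, $q_a\le\binom Nb^{-1}$. Thus $q_a\le\binom N2^{-1}$ for $1<a<N$, while $q_1=q_N=0$. We conclude that
$1-\theta\le\sum_a\binom Na\binom Nbq_a^3\le\sum_aq_a\le2/N$.
\end{proof}

Let $\omega=(\omega_1,\dots,\omega_{6N})$ be the list of picks that form $\Gamma_3$. If $\Gamma_3$ contains permutations, let $\pi$ be one of them, chosen uniformly. Given $\GG\subset\Sigma_N$, define
\[
g(\omega):=\Pr[\pi\text{ exists and belongs to }\GG\mid\omega].
\]
Then $0\le g\le1$, and $g(\omega)>0$ exactly when $\Gamma_3$ captures $\GG$. The construction is invariant under permuting the columns, so $\pi$ is uniform on $\Sigma_N$ given that it exists. Therefore
\begin{equation}\label{mean}
\E g=\theta\,|\GG|/N!.
\end{equation}
We apply this to dense subfamilies of a star, and then to families that are sparse in every star.

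\begin{lemma}\label{dense}
Let $\GG\subset\Sigma_n[v]$ and $|\GG|\ge(n-1)!/300$. Then $W\cup\{v\}$ captures $\GG$ with probability at least $1-n^{-3}$.
\end{lemma}

\begin{proof}
Delete the two lines through $v$ and view $\GG$ as a subfamily of $\Sigma_{n-1}$. The set $\Gamma_{3R}$ is a union of $R$ independent copies of $\Gamma_3$. By \eqref{mean}, it fails to capture $\GG$ with probability at most $(1-\theta/300)^R<n^{-3.3}$. Now apply Lemma~\ref{poisson}.
\end{proof}

For a sparse family, $R$ independent trials guarantee a probability of only about $R|\GG|/n!$. The key step is to gain a constant factor by recombining the picks of different trials.

\begin{lemma}\label{light}
Let $\GG\subset\Sigma_n$ satisfy $|\GG|\le s(n-1)!$, and $|\GG[v]|\le\delta(n-1)!$ for every cell $v$. Then $W$ captures $\GG$ with probability at least $27R|\GG|/n!$.
\end{lemma}

\begin{proof}
We may assume that $\GG\ne\emptyset$. Take $N=n$ and put
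\[
m:=\E g\le s/n,\qquad \ell_i:=\E[g\mid\omega_i]-m,\qquad \ell:=\sum_i\ell_i,\qquad w:=\E\ell^2.
\]
Form $\Gamma_{3R}$ from independent copies $\omega^1,\dots,\omega^R$ of $\omega$, and let
\[
Y:=R^{-6n}\sum_{r_1,\dots,r_{6n}\in[R]}g(\omega_1^{r_1},\dots,\omega_{6n}^{r_{6n}}).
\]
Then $\E Y=m$, and $\Gamma_{3R}$ captures $\GG$ whenever $Y>0$.

To bound $\E Y^2$, choose for each $i$ an orthonormal basis of the functions of $\omega_i$ that includes the constant $1$. Expand $g$ in the product basis, and let the \emph{degree} of a product be the number of its non-constant factors. The parts of $g$ of degree $0$ and $1$ are $m$ and $\ell$. In particular, $w=\E[g\ell]\le\E g^2\le m$. Passing from $g$ to $Y$ replaces each factor $\varphi(\omega_i)$ by $\frac1R\sum_r\varphi(\omega_i^r)$. The products remain orthogonal, and those of degree $d$ now have squared norm $R^{-d}$. Hence
\begin{equation}\label{second}
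\E Y^2\le m^2+\frac wR+\frac m{R^2}.
\end{equation}

Next, we show that $w$ is small. Fix $i$ and a possible value $(x,y)$ of $\omega_i$. The permutations of the columns that fix $y$ preserve the event $\omega_i=(x,y)$. They also act transitively on each of the stars $\Sigma_n[(x',y)]$, $x'\in[n]$, and these stars partition $\Sigma_n$. So, given this event and the existence of $\pi$, the distribution of $\pi$ is a mixture of uniform distributions on stars. It follows that $0\le\E[g\mid\omega_i]\le\delta$, and thus $|\ell_i|\le\delta$. The $\ell_i$ are independent and have mean zero, so
\[
\E\ell^4\le\sum_i\E\ell_i^4+3w^2\le(\delta^2+3m)w.
\]
By H\"older's inequality,
\[
w^4=(\E[g\ell])^4\le(\E g^{4/3})^3\,\E\ell^4\le m^3(\delta^2+3m)w.
\]
Since $\delta^2+3m<2^{-16}+3\cdot10^{-6}<0.027^3$, we get $w\le0.027m$.

Finally, the Cauchy--Schwarz inequality, \eqref{second} and \eqref{param} give
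\[
\Pr[Y>0]\ge\frac{m^2}{\E Y^2}\ge\frac{Rm}{Rm+0.027+1/R}\ge\frac{Rm}{0.036}.
\]
As $(1-n^{-4})\theta/0.036>27$, the lemma follows from \eqref{mean} and Lemma~\ref{poisson}.
\end{proof}

We now apply the last two lemmas to the classes of a single random coloring.

\begin{theorem}\label{approx}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $v_1,\dots,v_t$ be distinct cells, $t\le s$, and let $\GG_i\subset\Sigma_n[v_i]$ satisfy $|\GG_i|\ge\delta(n-1)!$ for each $i$. Then there are pairwise disjoint $\pi_1\in\GG_1,\dots,\pi_t\in\GG_t$.
\item Let $\FF\subset\Sigma_n$ and $\nu(\FF)<s$. Let $v_1,\dots,v_t$ be all the cells $v$ with $|\FF[v]|\ge\delta(n-1)!$, and let $\FF'$ consist of the members of $\FF$ that contain none of them. Then $t\le s-1$ and
\[
|\FF'|\le\frac{s-1-t}3\,(n-1)!+\frac{(n-2)!}{100}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Color the cells of $[n]^2$ independently and uniformly with $M\ge s$ colors. Each of the color classes $W_1,\dots,W_M$ is distributed as $W$.

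(i) Remove from each $\GG_i$ the permutations that contain some $v_j$ with $j\ne i$. At least $\delta(n-1)!-s(n-2)!\ge(n-1)!/300$ members remain. By Lemma~\ref{dense}, with probability at least $1-sn^{-3}$, the set $W_i\cup\{v_i\}$ contains a remaining member $\pi_i$ of $\GG_i$ for every $i\le t$. Call such a coloring \emph{good}. The permutations $\pi_1,\dots,\pi_t$ given by a good coloring are pairwise disjoint.

(ii) Part (i) shows that $t\le s-1$. Take $\GG_i=\FF[v_i]$ in the argument above, and let $X$ be the number of colors $j>t$ such that $W_j$ captures $\FF'$. These colors give an $X$-matching in $\FF'$, so $X<s$ always. If the coloring is good, then $\pi_1,\dots,\pi_t$ can be added to this matching, and so $X\le s-1-t$. On the other hand, Lemma~\ref{light} applies to $\FF'$, by Proposition~\ref{df} and the choice of the $v_i$. Using \eqref{param}, we obtain
\[
\frac{3|\FF'|}{(n-1)!}\le(M-t)\,\frac{27R|\FF'|}{n!}\le\E X\le s-1-t+\frac{s^2}{n^3}.
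\]
Since $s<10^{-6}n$, this implies the stated bound.
\end{proof}

\section{Proof of Theorems~\ref{emc} and~\ref{der}}\label{sec:emc}

Since $|\DD_n|$ differs from $n!/e$ by less than $1$, we have
\begin{equation}\label{dn}
0.367\,(n-1)!<d_{n,1}<0.368\,(n-1)!.
\end{equation}
We need one more estimate, which follows from a standard switching argument.

\begin{lemma}\label{switch}
Let $\sigma,\pi\in\Sigma_n$, possibly equal. Let $T$ consist of one cell, or of two cells with no common line, and suppose that $T\cap(\sigma\cup\pi)=\emptyset$. Then at least $(n-|T|)!/8$ permutations contain $T$ and are disjoint from both $\sigma$ and $\pi$.
\end{lemma}

\begin{proof}
Delete the lines that meet $T$, leaving an $N\times N$ board with $N=n-|T|$. Forbid the at most $2N$ remaining cells of $\sigma\cup\pi$ one by one, and call a permutation of the board \emph{allowed} if it avoids the cells forbidden so far. Let $(x,y)$ be the next cell. Each of its two lines contains at most one forbidden cell. Hence, if an allowed $\rho$ contains $(x,y)$, then exchanging $\rho(x)$ and $\rho(x')$ gives an allowed permutation for at least $N-3$ values $x'\ne x$. The resulting permutation avoids $(x,y)$ and determines $\rho$. So at most a $1/(N-2)$ fraction of the allowed permutations contain $(x,y)$. At the end, at least $(1-\frac1{N-2})^{2N}N!\ge N!/8$ permutations are allowed.
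\end{proof}

Note also that if every two cells of a set share a line, then the whole set lies in one line.

\begin{proof}[Proof of Theorems~\ref{emc} and~\ref{der}]
Let $(\XX,\Delta)$ be $(\Sigma_n,(n-1)!)$ or $(\DD_n,d_{n,1})$, so that every non-empty $\XX[v]$ has size $\Delta$. Suppose that $\FF\subset\XX$, $\nu(\FF)<s$ and $|\FF|\ge(s-1)\Delta$. Take $v_1,\dots,v_t$ and $\FF'$ from Theorem~\ref{approx}(ii). If $\XX=\DD_n$, then the $v_i$ are off-diagonal. We have $|\FF'|\ge(s-1-t)\Delta$, so Theorem~\ref{approx}(ii) and \eqref{dn} force $t=s-1$ and $|\FF'|\le(n-2)!/100$.

Suppose that there is $\sigma\in\FF'$. Since $\sigma$ lies in no $s$-matching of $\FF$, Theorem~\ref{approx}(i) shows that some $\FF[v_i]$ has fewer than $\delta(n-1)!$ members disjoint from $\sigma$. But $\XX[v_i]$ has at least $(n-1)!/8$ such members, by Lemma~\ref{switch}. Thus
\[
|\FF|\le(s-1)\Delta-(1/8-\delta)(n-1)!+|\FF'|<(s-1)\Delta,
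\]
a contradiction. Hence $\FF'=\emptyset$. Comparing sizes, we see that $\FF=\bigcup_i\XX[v_i]$ and that this union is disjoint. By Lemma~\ref{switch}, two off-diagonal cells with no common line lie in a common derangement, and clearly any two cells with no common line lie in a common permutation. So in both cases the $v_i$ lie in one line.
\end{proof}

\section{Proof of Theorem~\ref{hm}}\label{sec:hm}

Suppose that $\nu(\FF)<s\le\tau(\FF)$ and
\begin{equation}\label{large}
|\FF|\ge(s-1)(n-1)!-d_{n,1}+1.
\end{equation}
We show that equality holds and that $\FF$ has the stated form. Take $v_1,\dots,v_t$ and $\FF'$ from Theorem~\ref{approx}(ii). If $t\le s-2$, then $|\FF|\le(s-1-\frac23)(n-1)!+(n-2)!/100$, contrary to \eqref{large} and \eqref{dn}. So $t=s-1$ and $|\FF'|\le(n-2)!/100$. Let $u_i:=1-|\FF[v_i]|/(n-1)!$ be the fraction of the $i$-th star that is missing from $\FF$. By \eqref{large} and \eqref{dn},
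\[
u_1+\dots+u_{s-1}\le\frac{d_{n,1}+|\FF'|}{(n-1)!}<0.37.
\]

Since $\tau(\FF)\ge s$, there is $\sigma\in\FF'$. By Theorem~\ref{approx}(i), one of the families $\FF[v_i]$, say $\FF[v_1]$, has fewer than $\delta(n-1)!$ members disjoint from $\sigma$. The full star has $d_{n,1}$ such members. Therefore $u_1>0.367-\delta>0.36$, and so $u_i<0.01$ for all $i\ge2$.

Let $\mathcal A$ consist of the members of $\FF[v_1]$ that contain none of $v_2,\dots,v_{s-1}$. Then
\begin{equation}\label{split}
\FF\subset\FF'\cup\mathcal A\cup\bigcup_{i=2}^{s-1}\Sigma_n[v_i].
\end{equation}
We claim that every $\pi\in\mathcal A$ intersects every $\rho\in\FF'$. By Lemma~\ref{switch}, each $\FF[v_i]$ with $i\ge2$ has at least $(1/8-u_i)(n-1)!>\delta(n-1)!$ members disjoint from both $\pi$ and $\rho$. Theorem~\ref{approx}(i) gives an $(s-2)$-matching of such members. If $\pi$ and $\rho$ were disjoint, they would extend it to an $s$-matching. This proves the claim. In particular, $\mathcal A\subset\Sigma_{n,\sigma}[v_1]$, and the latter family has size $(n-1)!-d_{n,1}$.

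Next, suppose that $\FF'$ contains some $\rho\ne\sigma$. Then some cell $v\in\sigma\setminus\rho$ shares no line with $v_1=(x,y)$. Indeed, $|\sigma\setminus\rho|\ge2$, so otherwise $\sigma\setminus\rho=\{(x,\sigma(x)),(\sigma^{-1}(y),y)\}$, which forces $v_1\in\rho$, contrary to $\rho\in\FF'$. By Lemma~\ref{switch}, at least $(n-2)!/8$ permutations contain $v_1$ and $v$ and are disjoint from $\rho$. They belong to $\Sigma_{n,\sigma}[v_1]$ but, by the claim, not to $\mathcal A$. Now \eqref{split} gives
\[
|\FF|\le(s-1)(n-1)!-d_{n,1}-\frac{(n-2)!}8+\frac{(n-2)!}{100},
\]
contrary to \eqref{large}. Hence $\FF'=\{\sigma\}$, and
\[
\FF\subset\{\sigma\}\cup\Sigma_{n,\sigma}[v_1]\cup\bigcup_{i=2}^{s-1}\Sigma_n[v_i].
\]

The sizes of the $s$ families on the right add up to $(s-1)(n-1)!-d_{n,1}+1$. So equality holds in \eqref{large}, these families are pairwise disjoint, and $\FF$ is their union. If two cells $v_i,v_j$ shared no line, we could add a cell of $\sigma$ outside their four lines and extend the three cells to a permutation. That permutation would lie in two of the families. Thus all the $v_i$ lie in one line. After permuting the rows and the columns and possibly inverting, we have $v_i=(1,i)$ for all $i$. Finally, $\sigma(1)\notin[s-1]$ because $\sigma\in\FF'$. \qed

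\end{document}
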